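\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Hilbert series of algebras associated to layered graphs\\
and cycles of order complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Retakh, Serconek and Wilson which
expresses the Hilbert series of the algebra $B(\Gamma)$ of a layered graph
through order cohomology. Read as linear equations on the dual space, the
defining relations of $B(\Gamma)$ say exactly that certain chains are cycles.
\end{abstract}

\section*{Introduction}

In \cite{GRSW} Gelfand, Retakh, Serconek and Wilson attached to a layered graph
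$\Gamma$ an algebra $A(\Gamma)$ which records factorizations of noncommutative
polynomials. Questions about Koszulity of $A(\Gamma)$ lead to a
finite-dimensional quadratic algebra $B(\Gamma)$ (see \cite{CPS,KS}). The main
theorem of \cite{RSW} states that, for a uniform graph, the coefficient of
$\tau^n$ in the Hilbert series of $B(\Gamma)$ is the sum of the dimensions of
the top cohomology groups of certain posets $\Gamma_{a,n}$.

We know of three proofs. The original one \cite[Section 3]{RSW} writes each
piece of $B(\Gamma)$ as a quotient by a sum of $n-1$ subspaces. It finds the
dimension of this sum by comparing successive intersections of the subspaces
with a filtration on a space of cocycles. Kloefkorn and Shelton
\cite[Section 5]{KS} use induction on the rank and a map between two long exact
sequences. Finally, the formula is the diagonal case of Shelton's computation
\cite[Theorem 1.1]{Sh} of the cohomology of the graded algebra associated with
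$A(\Gamma)$. That computation uses a free resolution and a contracting homotopy
built from the basis theorem of \cite{GRSW}.

In this paper we observe that, after passing to the dual of $B(\Gamma)$, there
is nothing left to compute. The two spaces whose dimensions are to be compared
lie in the same space of words, and they are cut out by the same equations. The
monomial relations say that a linear form is a sum of top-dimensional chains,
and the remaining relations say that these chains have no boundary. The proof
uses only the definitions. It needs no induction, filtration, exact sequence or
basis theorem, and it applies to every finite layered graph.

Both halves of the argument have precedents. The description of the dual space
by linked words and vanishing sums appears in an earlier paper of Retakh,
Serconek and Wilson \cite[proof of Lemma 2.2]{RSW0}, where the solutions are not
identified with cycles of order complexes. The sum over all vertices which we
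use in the relations is the element $d_\Gamma$ of \cite[Section 3]{CPS}. Sorting
the faces of a maximal chain by the omitted level is a standard device for
ranked posets and balanced complexes (cf.\ \cite{St,W}), and it is applied to
cochains in \cite{RSW}. Our contribution is to show that these elementary
remarks, put together, already prove the theorem.

Sections 1 and 2 fix the notation for posets, graphs and algebras. The theorem
is stated and proved in Section 3. In Section 4 we solve the equations for
complete layered graphs and for Boolean lattices.

\section{Posets and layered graphs}

\subsection{Order homology}

Fix a field $F$, and let $P$ be a finite poset. We write a $k$-chain
$x_0>x_1>\dots>x_k$ of $P$ as the word $x_0x_1\cdots x_k$. The empty word is the
only $(-1)$-chain. Let $C_k(P)$ be the vector space with the $k$-chains as a
basis. Let $g^l$ be the linear map which deletes the letter $x_l$ from each
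word. The boundary map on $C_k(P)$ is
\[
d=\sum_{l=0}^{k}(-1)^l g^l,
\]
and its kernel is the space of cycles $Z_k(P)$. The homology of this complex is
the reduced order homology $\tilde H_k(P)$. The dual complex $C^\bullet(P)$
gives the reduced cohomology $\tilde H^k(P)\cong\tilde H_k(P)^*$. In particular,
\begin{equation}\label{top}
\dim\tilde H^k(P)=\dim Z_k(P)\quad\text{if $P$ has no $(k+1)$-chains.}
\end{equation}

\subsection{Layered graphs and linked words}

A \emph{layered graph} is a finite directed graph $\Gamma=(V,E)$ with
$V=\coprod_{i=0}^N V_i$ in which every edge goes from some $V_i$ to $V_{i-1}$.
A vertex $v\in V_i$ has \emph{level} $|v|=i$. We write $u>v$ when $u\ne v$ and
some directed path leads from $u$ to $v$.

Put $V_+=V\setminus V_0$, and let $S(v)$ be the set of $w\in V_+$ which receive
an edge from $v$. A word $v_1\cdots v_n$ in the alphabet $V_+$ is \emph{linked}
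if $v_{j+1}\in S(v_j)$ for all $j<n$. Its first letter then has level at least
$n$.

For $1\le n\le |a|$ consider the poset
\[
\Gamma_{a,n}=\{w\in V : w<a,\ |a|-|w|\le n-1\}.
\]
It lies in the $n-1$ positive levels $|a|-1,\dots,|a|-n+1$. A chain meets each
level at most once. So $\Gamma_{a,n}$ has no $(n-1)$-chains, and an
$(n-2)$-chain meets every one of these levels. Comparable vertices on adjacent
levels are joined by an edge. Hence, for a word $x$ of length $n-1$,
\begin{equation}\label{linked}
x \text{ is an $(n-2)$-chain of }\Gamma_{a,n}
\quad\Longleftrightarrow\quad ax \text{ is linked.}
\end{equation}

\section{The algebra associated with a layered graph}

\subsection{The algebra $B(\Gamma)$}

Let $T=\bigoplus_{n\ge0}T_n$ be the free associative $F$-algebra on $V_+$,
graded by the length of words. The algebra $B(\Gamma)$ is the quotient of $T$ by
the ideal generated by the elements

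\medskip
i) $vw$, for $v,w\in V_+$ with $w\notin S(v)$;

\smallskip
ii) $v\sum_{w\in S(v)}w$, for $v\in V_+$.

\medskip\noindent
Its Hilbert series is $h(B(\Gamma),\tau)=\sum_{n\ge 0}\dim B(\Gamma)_n\,\tau^n$.

The proofs in \cite{RSW} and \cite{KS} start from this same presentation. Those
papers assume that $\Gamma$ has one minimal vertex and satisfies a connectivity
condition called \emph{uniformity}. In that case $B(\Gamma)$ is the quadratic
dual of the graded algebra associated with the level filtration on $A(\Gamma)$
(see \cite[Section 3]{CPS}). We will need neither assumption.

\subsection{The dual space}

For $f\in T_n$ let $f(u)$ be the coefficient of the word $u$ in $f$. We regard
$f$ as the linear form $u\mapsto f(u)$ on $T_n$. Then $B(\Gamma)_n^*$ is the
subspace of those $f\in T_n$ which vanish on all products $prq$, where $r$ is of
type i) or ii) and $p,q$ are words of total length $n-2$.

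\section{Hilbert series of $B(\Gamma)$}

\subsection{Main theorem}

For uniform graphs the following is Theorem 3.1.1 of \cite{RSW}. (The cohomology
there is reduced, although it is printed without a tilde.)

\begin{theorem}\label{main}
For every layered graph $\Gamma$,
\[
h(B(\Gamma),\tau)=1+\sum_{a\in V,\ |a|\ge n\ge1}
\dim\tilde H^{n-2}(\Gamma_{a,n})\,\tau^n .
\]
\end{theorem}

\subsection{Proof of the theorem}

By (\ref{top}), the theorem is obtained by taking dimensions in the following
equality of subspaces of $T_n$.

\begin{proposition}\label{cycles}
For $n\ge1$,
\[
B(\Gamma)_n^*=\bigoplus_{|a|\ge n} a\,Z_{n-2}(\Gamma_{a,n}).
\]
\end{proposition}

\pf
A form $f\in T_n$ vanishes on the multiples of i) if and only if it involves
only linked words. By (\ref{linked}) this means that
\[
f=\sum_{|a|\ge n}a f_a\qquad\text{with } f_a\in C_{n-2}(\Gamma_{a,n}).
\]

For such an $f$ we may let $w$ run over all of $V_+$ in ii), because the added
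words are not linked. So $f$ vanishes on the multiples of ii) if and only if
\[
\sum_{w\in V_+}f(axwy)=0
\]
for all $a$ with $|a|\ge n$ and all words $x,y$ of total length $n-2$; the last
letter of $ax$ plays the role of $v$. If $x$ has length $l$, this sum is the
coefficient of $xy$ in $g^lf_a$. Thus the condition is
\begin{equation}\label{faces}
g^lf_a=0\qquad\text{for all $a$ and all } 0\le l\le n-2 .
\end{equation}

Among the levels $|a|-1,\dots,|a|-n+1$, each chain occurring in $g^lf_a$ misses
the level $|a|-1-l$ and no other. Therefore no two terms of
$df_a=\sum_l(-1)^lg^lf_a$ have a chain in common, and (\ref{faces}) holds if and
only if $df_a=0$ for all $a$.
\eop

This proves Theorem \ref{main}. Transposing the proposition also recovers the
finer statements \cite[Proposition 3.2.1]{RSW} and \cite[Theorem 5.1(2)]{KS},
which treat one vertex at a time. We write $x^*$ for the cochain dual to a chain
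$x$.

\begin{corollary}
For $1\le n\le|a|$, the map $x^*\mapsto ax$ induces an isomorphism of
$\tilde H^{n-2}(\Gamma_{a,n})$ onto $aB(\Gamma)_{n-1}$.
\end{corollary}

\pf
These maps together give a map
$\pi:\bigoplus_{|a|\ge n}C^{n-2}(\Gamma_{a,n})\to B(\Gamma)_n$ whose transpose
is $f\mapsto(f_a)$. By Proposition \ref{cycles} the image of the transpose is
$\bigoplus_a Z_{n-2}(\Gamma_{a,n})$. Hence the kernel of $\pi$ is the
annihilator of the cycles, which is the direct sum of the spaces of
coboundaries. Every $(n-2)$-cochain is a cocycle. Finally, words which are not
linked vanish in $B(\Gamma)$, so $\pi$ maps the summand indexed by $a$ onto
$aB(\Gamma)_{n-1}$.
\eop

\section{Examples}

The equations (\ref{faces}) can often be solved by inspection. We illustrate
this with two known series, which are derived in
\cite[Sections 1.3 and 5.1]{RSW} from separate computations of order cohomology.

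\subsection{Complete layered graphs}

\begin{example}
Suppose that $|V_i|=m_i\ge1$ and that every vertex of $V_i$ is joined to every
vertex of $V_{i-1}$, for $1\le i\le N$. Then
\[
h(B(\Gamma),\tau)=1+\sum_{1\le n\le k\le N}
m_k(m_{k-1}-1)\cdots(m_{k-n+1}-1)\,\tau^n .
\]
\end{example}

\pf
If $|a|=k$, then
$C_{n-2}(\Gamma_{a,n})=FV_{k-1}\otimes\dots\otimes FV_{k-n+1}$. Each $g^l$
applies the form ``sum of the coefficients'' to one factor. The common kernel of
the $g^l$ is the tensor product of the kernels of these forms, which have
dimensions $m_i-1$.
\eop

\subsection{Boolean graphs}

\begin{example}
Let $\Theta_N$ be the Hasse graph of the lattice of subsets of $\{1,\dots,N\}$.
Then\footnote{In the arXiv version of \cite[Example 5.1.2]{RSW} the second
binomial coefficient is misprinted, with $N-1$ in place of $k-1$.}
\[
h(B(\Theta_N),\tau)=1+\sum_{1\le n\le k\le N}
\binom Nk\binom{k-1}{n-1}\tau^n .
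\]
\end{example}

\pf
The coefficient of $\tau$ is clear, so let $a$ be a set with $k\ge n\ge2$
elements. The $(n-2)$-chains of $(\Theta_N)_{a,n}$ correspond to the sequences
$(s_0,\dots,s_{n-2})$ of distinct elements of $a$, by
$x_l=a\setminus\{s_0,\dots,s_l\}$. View $f_a$ as a function on these sequences.
Extend it by zero to sequences with a repetition, and then to a multilinear form
on the vector space $U$ with basis $a$.

For $l<n-2$ the equation $g^lf_a=0$ says that $f_a$ changes sign when $s_l$ and
$s_{l+1}$ are interchanged. Together these equations say that the form is
alternating. The equation $g^{n-2}f_a=0$ says that it vanishes when its last
argument is $e=\sum_{s\in a}s$. So the solutions are the alternating
$(n-1)$-linear forms on $U/Fe$, and they form a space of dimension
$\binom{k-1}{n-1}$.
\eop

\end{document}
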